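\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[british]{babel}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hm}{{\mathcal H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\md}{\operatorname{md}}
\newcommand{\Lip}{\operatorname{Lip}}

\begin{document}

\title[Canonical parametrizations of metric surfaces]{A short construction of canonical parametrizations of metric surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Fitzi and Meier: an Ahlfors $2$-regular, linearly locally connected, compact orientable metric surface, with or without boundary, has an energy minimizing parametrization, which is quasisymmetric and unique up to a conformal diffeomorphism. No uniformization theorem for metric spaces is used, so the Bonk--Kleiner theorem is reproved along the way. Quasisymmetric charts are obtained by colouring the vertices of an arbitrary fine triangulation. Minimality and uniqueness come from a pointwise inequality for John ellipses.
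\end{abstract}

\maketitle

\section{Introduction and statement of main results}

\subsection{Introduction}

By classical uniformization, each conformal class on a closed surface contains a metric of constant curvature. For surfaces that carry only a distance function, one looks for quasisymmetric parametrizations instead of conformal ones. An embedding $f$ of one metric space into another is \emph{quasisymmetric} if, for some homeomorphism $\eta$ of $[0,\infty)$,
$$d(x,y)\leq t\, d(x,z)\quad\text{implies}\quad d(f(x),f(y))\leq\eta(t)\, d(f(x),f(z)).$$

Bonk and Kleiner \cite{BK02} proved that an Ahlfors $2$-regular, linearly locally connected metric $2$-sphere is a quasisymmetric image of the round sphere. Other proofs are given in \cite{Raj17, LW20, MW21, NR23, NR26}, a local version in \cite{Wil10}, and versions for closed surfaces in \cite{GW18, Iko22}. For discs and spheres, Lytchak and Wenger \cite{LW20} singled out a canonical parametrization by minimizing energy. Fitzi and Meier \cite[Theorem~1.1]{FM22} extended this to higher topology, and it is their theorem that we reprove here.

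By a \emph{smooth surface} we mean a compact, connected, oriented Riemannian $2$-manifold $M$, possibly with boundary. We write $\Lambda(M,X)$ for the set of maps in the Sobolev space $N^{1,2}(M,X)$ that are uniform limits of homeomorphisms $M\to X$, and $E_+^2$ for the Reshetnyak energy. Definitions are recalled in Section~\ref{sec:prelim}. Conformal diffeomorphisms are allowed to reverse orientation.

\begin{thm}\label{thm:main}
Suppose that the metric space $X$ is homeomorphic to a smooth surface $M$, Ahlfors $2$-regular and linearly locally connected. Then the infimum
$$\inf\{E_+^2(v,h): v\in\Lambda(M,X),\ h\text{ a smooth Riemannian metric on }M\}$$
is attained. For every minimizing pair $(u,g)$ the map $u\colon M\to X$ is a quasisymmetric homeomorphism, and every other minimizing pair $(v,h)$ satisfies $v=u\circ\varphi$ for a conformal diffeomorphism $\varphi\colon(M,h)\to(M,g)$. One can take $g$ to have constant curvature $-1$, $0$ or $1$ and geodesic boundary.
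\end{thm}

We assume neither that $X$ is geodesic nor that $\partial X$ is rectifiable. Since smooth surfaces are linearly locally connected and this property is quasisymmetrically invariant, the Bonk--Kleiner theorem follows for all smooth surfaces.

\begin{cor}
An Ahlfors $2$-regular metric space homeomorphic to a smooth surface $M$ is a quasisymmetric image of $M$ exactly when it is linearly locally connected.
\end{cor}

The proof in \cite{FM22} cuts $X$ along biLipschitz curves and parametrizes the pieces by \cite{LW20}, which rests on the Plateau problem in metric spaces. It then glues these maps, and minimizes energy using compactness results for maps and conformal structures from \cite{FW21}. Alternatively, one can now start from the weakly quasiconformal parametrizations of Ntalampekos and Romney \cite[Theorem~1.3]{NR26}; see also \cite{Mei22}. Their construction rests on a polyhedral approximation theorem and on the geodesic triangulations of \cite{CR22}. Every route known to us thus begins with a result at least as deep as the Bonk--Kleiner theorem. The proof below replaces this input by the elementary Section~\ref{sec:charts}, and it uses no minimizing sequence.

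\subsection{Elements of proof}

From now on $X$ and $M$ are as in Theorem~\ref{thm:main}. Let $\HH\subset\C$ be the closed upper half-plane. A \emph{quasisymmetric chart} is a quasisymmetric homeomorphism from a relatively open subset of $\HH$ onto an open subset of $X$.

\begin{prop}\label{prop:charts}
Every point of $X$ lies in the image of a quasisymmetric chart.
\end{prop}

As in \cite{BK02} and \cite{NR23}, we approximate $X$ at a small scale $\eps$, uniformize, and pass to a limit, which is controlled by a capacity argument in the style of Heinonen and Koskela \cite{HK98}. The simplification is that no triangulation with controlled geometry has to be built. We take any fine triangulation and colour its vertices by nearby points of an $\eps$-net, keeping each colour class connected. Since the complete bipartite graph $K_{3,3}$ is not planar, three given colours occur together on at most two triangles. This observation is familiar from Voronoi diagrams in planar graphs, see for example \cite{GKMSW}. We then make all edges within a colour class very short, so that only the few triangles with three colours matter. Boundary points require no separate construction.

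The remaining steps adapt known ideas. The measurable Riemann mapping theorem turns the charts into a conformal atlas, as in the work of Geyer and Wildrick \cite{GW18} and, closest to our use, Ikonen \cite{Iko22}. Following Rajala \cite{Raj17}, we apply it to John ellipses. The resulting map is compared directly with every competitor, by means of the pointwise inequality between energy and inscribed Riemannian area due to Lytchak and Wenger \cite{LW17}. The case of equality gives uniqueness, and with it the quasisymmetry of all minimizers.

Section~\ref{sec:prelim} lists the standard results that we use. Proposition~\ref{prop:charts} is proved in Section~\ref{sec:charts}, three regularity lemmas in Section~\ref{sec:reg}, and Theorem~\ref{thm:main} in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic definitions and notations}

Balls $B(x,r)$ are open, $\hm^2$ is the Hausdorff $2$-measure, and $|E|$ is the Lebesgue measure of $E\subset\C$. Integrals over surfaces are taken with respect to area. The letter $C$ stands for a constant that may change from line to line. In Section~\ref{sec:charts} it depends only on $X$.

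\emph{Ahlfors $2$-regularity} of $X$ means that $C^{-1}r^2\leq\hm^2(B(x,r))\leq Cr^2$ whenever $x\in X$ and $0<r<\diam X$. As $X$ is compact, the upper bound extends to all $r>0$. If $P\subset X$ is \emph{$\eps$-separated}, that is, its points have mutual distances at least $\eps$, then comparing measures gives
\begin{equation}\label{eq:count}
\#\big(P\cap B(x,r)\big)\leq C(r/\eps)^2\qquad\text{for } r\geq\eps.
\end{equation}

The space $X$ is \emph{linearly locally connected (LLC)} if there is $\lambda\geq1$ such that, for all $x$ and $r$, any two points of $B(x,r)$ lie in a continuum in $B(x,\lambda r)$, and any two points outside $B(x,r)$ lie in a continuum outside $B(x,r/\lambda)$. Connected open subsets of a surface are path connected. After doubling $\lambda$, we may therefore take these continua to be paths.

An embedding $f$ is \emph{weakly quasisymmetric} if, for some $H$, the inequality $d(x,y)\leq d(x,z)$ implies $d(f(x),f(y))\leq H\,d(f(x),f(z))$. Compositions and inverses of quasisymmetric maps are quasisymmetric. The unit ball of a norm on $\R^2$ contains a unique ellipse of largest area, its \emph{John ellipse}, which depends continuously on the norm. A norm on a Euclidean plane is \emph{isotropic} if its John ellipse is a round disc.

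We use the following classical results.
\begin{enumerate}
\item[(A)] A weakly quasisymmetric embedding of a path connected doubling space into a doubling space is quasisymmetric \cite[Theorem~10.19]{Hei01}. Subsets of $\C$, $M$ and $X$ are doubling.
\item[(B)] \emph{Uniformization.} A closed disc glued from finitely many Euclidean triangles has a homeomorphism onto the closed unit disc which is a conformal diffeomorphism away from the vertices, see \cite[Chapter~II]{Cou50}. Every smooth surface has an atlas of conformal coordinates with values in $\HH$. Every compact Riemann surface, possibly with boundary, has a conformal metric of curvature $-1$, $0$ or $1$ with geodesic boundary.
\item[(C)] \emph{Planar quasiconformal maps} \cite[Chapters~3 and~5]{AIM09}. A quasisymmetric homeomorphism between open subsets of $\C$ preserves null sets and has an invertible differential almost everywhere. It is holomorphic if it preserves orientation and its differential is almost everywhere a similarity. Given a measurable field of ellipses of bounded eccentricity on $\HH$, there is an orientation preserving quasisymmetric homeomorphism of $\HH$ whose differential maps almost all of them to round discs. This is the measurable Riemann mapping theorem, applied after reflection in $\R$.
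\end{enumerate}

\subsection{Metric space valued Sobolev maps}

We only need continuous maps, and we refer to \cite{HKST15} for background. Let $(\Omega,g)$ be a smooth surface or a closed Euclidean square, and let $Y$ be a compact metric space. A continuous map $v\colon\Omega\to Y$ belongs to $N^{1,2}(\Omega,Y)$ if it has a \emph{weak upper gradient} in $L^2(\Omega)$. This is a Borel function $\rho\geq0$ with
$$d(v(\gamma(a)),v(\gamma(b)))\leq\int_\gamma\rho\,ds$$
for almost every rectifiable curve $\gamma\colon[a,b]\to\Omega$, in the sense of $2$-modulus. There is then an almost everywhere smallest such function $\rho_v$. Along almost every unit speed curve, $v$ is absolutely continuous with speed at most $\rho_v$. The \emph{Reshetnyak energy} is
$$E_+^2(v,g):=\int_\Omega\rho_v^2\,d\hm^2_g.$$

Put $\Lip v(z):=\limsup_{z'\to z}d(v(z'),v(z))/d(z',z)$. At an interior point $z$, a seminorm $\md v_z$ on $T_z\Omega$ is the \emph{metric derivative} of $v$ if, in local coordinates,
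$$d(v(z+\xi),v(z))=\md v_z(\xi)+o(|\xi|).$$
In this case $\Lip v(z)$ is the maximum of $\md v_z$ on unit vectors. We need one more standard result.
\begin{enumerate}
\item[(D)] \emph{Stepanov's theorem and the area formula.} The metric derivative exists at almost every point where $\Lip v<\infty$, see \cite{Kir94, Dud07}. A map $\varphi$ between smooth surfaces is differentiable at almost every point where $\Lip\varphi<\infty$. If it is differentiable at each point of a Borel set $A$, then $\int_A(\psi\circ\varphi)\,|\det d\varphi|\geq\int_{\varphi(A)}\psi$ for all Borel functions $\psi\geq0$, see \cite[3.1.8, 3.1.9, 3.2.5]{Fed69}.
\end{enumerate}

If $v\in N^{1,2}(\Omega,Y)$ and $\Lip v$ is finite almost everywhere, then
\begin{equation}\label{eq:rholip}
\rho_v=\Lip v\quad\text{almost everywhere.}
\end{equation}
Indeed, restricting $v$ to almost all lines in a countable dense set of directions, in local coordinates, gives $\Lip v\leq\rho_v$. Conversely, $\Lip v$ bounds the speed of $v$ along unit speed curves, so it is a weak upper gradient.

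\section{Noncanonical quasisymmetric charts}\label{sec:charts}

\subsection{Colourings of fine triangulations}

Let $0<\eps<1$. Fix a maximal $\eps$-separated set $P\subset X$ and any topological triangulation $T$ of $X$ whose triangles have diameter less than $\eps$. The points of $P$ will serve as colours.

\begin{lem}\label{lem:colour}
One can assign a colour $\chi(a)\in P$ to every vertex $a$ of $T$ so that
\begin{enumerate}
\item[(i)] the vertices of each colour in use span a connected subgraph of $T$;
\item[(ii)] every triangle with a vertex of colour $p$ lies in $B(p,L\eps)$, where $L\geq1$ depends only on $X$.
\end{enumerate}
\end{lem}

\begin{proof}
For $p\in P$, let $G_p$ be the union of the triangles that meet the component of $B(p,\lambda\eps)$ containing $p$. This is a connected subcomplex, and LLC gives
$$B(p,\eps)\subset G_p\subset B(p,2\lambda\eps).$$
So the sets $G_p$ cover $X$. By \eqref{eq:count}, each of them meets fewer than $N$ others, with $N$ depending only on $X$. We can therefore split $P$ greedily into $P_1,\dots,P_N$ such that, for each $k$, the sets $G_p$ with $p\in P_k$ are pairwise disjoint.

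We colour in $N$ rounds, never changing a colour once given. In round $k$, do the following for each $p\in P_k$. If no vertex of $G_p$ is coloured yet, give one of them the colour $p$. Then, as long as $G_p$ has an uncoloured vertex, choose an edge of $G_p$ with exactly one coloured end and copy its colour to the other end.

Each colour starts at a single vertex and spreads along edges, which proves (i). A vertex of $G_p$, $p\in P_k$, that is coloured in round $k$ receives either the colour $p$ or that of a vertex of $G_p$ coloured in an earlier round. By induction, $d(a,\chi(a))\leq4\lambda\eps k$ for all vertices $a$ coloured in the first $k$ rounds. So (ii) holds with $L=4\lambda N+1$.
\end{proof}

Fix such a colouring, and call a triangle \emph{trichromatic} if its vertices have three different colours. From now on, $\eps$ is so small that every ball of radius $3L\eps$ in $X$ embeds topologically into the plane.

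\begin{lem}\label{lem:tri}
For $x\in X$ and $r\geq\eps$, at most $C(r/\eps)^2$ trichromatic triangles meet $B(x,r)$.
\end{lem}

\begin{proof}
Suppose that three triangles carry the same three distinct colours $p,p',p''$. Place a new vertex inside each of them and join it to the three corners. Together with the subgraphs spanned by the three colour classes, this gives an embedded graph. By (ii) it lies in $B(p,3L\eps)$, so it is planar. By (i) we can contract each colour class to a point. The result is $K_{3,3}$, a contradiction.

So each triple of colours occurs on at most two triangles. A triangle meeting $B(x,r)$ has a colour $p\in B(x,r+L\eps)$, and its other colours lie in $B(p,2L\eps)$. By \eqref{eq:count}, there are at most $C(r/\eps)^2$ such triples.
\end{proof}

\subsection{Two capacity estimates}

Let $\delta$ be $\eps$ divided by the number of triangles of $T$. Give an edge of $T$ length $\delta$ if its ends have the same colour, and length $1$ otherwise. Every triangle has side lengths $(1,1,1)$, $(1,1,\delta)$ or $(\delta,\delta,\delta)$, and we identify it affinely with the corresponding Euclidean triangle. This makes $X$ into a polyhedral surface $X_\eps$. Balls and distances will still refer to the original metric of $X$.

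\begin{lem}\label{lem:upper}
Let $x\in X$, let $r\geq2L\eps$ and let $k\geq1$ be an integer. There is a continuous function $w\colon X\to[0,1]$, affine on each triangle, such that $w=0$ on $B(x,r)$, $w=1$ outside $B(x,2^{k+2}r)$, and
$$\int_{X_\eps}|\nabla w|^2\leq\frac{C}{k}+\eps.$$
\end{lem}

\begin{proof}
At a vertex $a$, let $w(a)$ be the number
$$\frac1k\log_2\frac{d(x,\chi(a))}{2r}$$
truncated to $[0,1]$, and extend $w$ affinely. Each point of a triangle is within $L\eps\leq r/2$ of the colours of that triangle. Hence $w=0$ on all triangles meeting $B(x,r)$, and $w=1$ on all triangles not contained in $B(x,2^{k+2}r)$.

On a triangle with one colour, $w$ is constant. A triangle with two colours has a base of length $\delta$ on which $w$ is constant, and height at least $1/2$. It contributes at most $\delta$ to the integral, so all these triangles together contribute at most $\eps$.

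A trichromatic triangle on which $w$ is not constant meets one of the shells
$$B(x,2^{j+1}r)\setminus B(x,2^jr),\qquad 0\leq j\leq k+1.$$
Its colours are then at least $2^{j-1}r$ away from $x$ and within $2L\eps$ of each other. Since the triangle is equilateral with side $1$, we have $|\nabla w|\leq C\eps/(k2^jr)$ on it. By Lemma~\ref{lem:tri}, each of the $k+2$ shells accounts for at most $C/k^2$.
\end{proof}

The second estimate is a form of the classical Loewner property of a half-plane.

\begin{lem}\label{lem:lower}
Let $w$ be a continuous function on a closed half-plane, locally Lipschitz outside a finite set. Suppose that $w=0$ on a connected set containing $a$ and $b$, and $w=1$ on an unbounded connected set containing $c$. If $|a-b|>\theta|a-c|$, where $0<\theta\leq1$, then
$$\int|\nabla w|^2\geq\kappa(\theta):=\frac1{4\pi}\log\Big(1+\frac{\theta^2}{5}\Big).$$
\end{lem}

\begin{proof}
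Put $\ell=|a-b|$. Both $|c-a|$ and $|c-b|$ are at most $2\ell/\theta$, and after interchanging $a$ and $b$ we may assume $|c-a|\leq|c-b|$. Set
$$m=c+a-b,\qquad r_1^2=|c-b|^2+\ell^2\leq5\ell^2/\theta^2,\qquad r_2^2=r_1^2+\ell^2.$$
Then $|m-a|\leq r_1$ and $|m-c|\leq r_1$, while the parallelogram law gives
$$|m-b|^2=2|c-b|^2+2\ell^2-|c-a|^2\geq r_2^2.$$
So for $r_1<r<r_2$, the circle of radius $r$ about $m$ meets both connected sets. Its intersection $S_r$ with the half-plane is connected. For almost every such $r$ we get $1\leq(\int_{S_r}|\nabla w|\,ds)^2\leq2\pi r\int_{S_r}|\nabla w|^2\,ds$. Integration in $r$ yields $\int|\nabla w|^2\geq\frac1{2\pi}\log(r_2/r_1)\geq\kappa(\theta)$.
\end{proof}

\subsection{Construction of the charts}

\begin{proof}[Proof of Proposition~\ref{prop:charts}]
Let $x_0\in X$ and fix a triangulation of $X$ with $x_0$ as a vertex. Let $\Delta$ be the closed star of $x_0$ and $\Gamma$ its link. Thus $\Delta$ is a closed disc, $\Gamma\subset\partial\Delta$ is a circle or an arc, and a path cannot leave $\Delta$ without meeting $\Gamma$. Choose a point $q\in\Gamma$ and a compact connected neighbourhood $Q\subset\Delta$ of $x_0$ with $\diam Q\leq\dist(Q,\Gamma)$.

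For each small $\eps$, construct $X_\eps$ from a subdivision of this triangulation. Then $\Delta$ is a polyhedral disc in $X_\eps$. By (B), there is a conformal homeomorphism $f_\eps$ from $\Delta\setminus\{q\}$ onto a translate of $\HH$ that tends to infinity at $q$. We translate and rescale so that
$$f_\eps(x_0)=0\quad\text{and}\quad\diam f_\eps(Q)=1.$$
If $x_0\in\partial X$, then the image is $\HH$ itself.

We claim that for every $\theta\in(0,1]$ there is $t>0$, independent of $\eps$, such that for all $x,y,z\in Q$,
\begin{equation}\label{eq:three}
\max\{d(x,y),\eps\}\leq t\,d(x,z)\quad\Longrightarrow\quad|f_\eps(x)-f_\eps(y)|\leq\theta\,|f_\eps(x)-f_\eps(z)|.
\end{equation}
Choose $k$ with $(C+1)/k<\kappa(\theta)$, where $C$ is the constant of Lemma~\ref{lem:upper}. Write $s=d(x,z)$ and $r=2^{-k-2}s/\lambda$. If $t$ is small enough in terms of $k$ and $X$, the hypothesis of \eqref{eq:three} gives
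$$d(x,y)<r/\lambda,\qquad 2L\eps\leq r,\qquad\eps\leq1/k.$$
Note that $B(x,s)$ misses $\Gamma$. By LLC there is a path from $x$ to $y$ in $B(x,r)$, and it stays in $\Delta\setminus\Gamma$. There is also a path from $z$ to $q$ outside $B(x,s/\lambda)$. Follow it until it first meets $\Gamma$, and then continue to $q$ along $\Gamma$. This gives a path from $z$ to $q$ in $\Delta\setminus B(x,2^{k+2}r)$. The function $w$ of Lemma~\ref{lem:upper} equals $0$ on the first path and $1$ on the second. By conformal invariance, $w\circ f_\eps^{-1}$ has Dirichlet integral less than $\kappa(\theta)$. So Lemma~\ref{lem:lower} proves \eqref{eq:three}.

Now let $\eps_n\to0$. For every $x\in Q$ there is $z\in Q$ with $d(x,z)\geq\frac12\diam Q$. Hence \eqref{eq:three} gives $|f_{\eps_n}(x)-f_{\eps_n}(y)|\leq\theta$ as soon as $d(x,y)$ and $\eps_n$ are at most $\frac t2\diam Q$. The sequence is therefore equicontinuous on $Q$, and a subsequence converges uniformly to a map $f\colon Q\to\C$ with $\diam f(Q)=1$. Taking $\theta=1/2$, we obtain $t>0$ with
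\begin{equation}\label{eq:limit}
d(x,y)\leq t\,d(x,z)\quad\Longrightarrow\quad|f(x)-f(y)|\leq\tfrac12|f(x)-f(z)|.
\end{equation}
By \eqref{eq:limit}, a fibre of $f$ with more than one point is open in $Q$. It is also closed, which is impossible because $Q$ is connected and $f$ is not constant. So $f$ is an embedding. Moreover, $0<|f(x)-f(z)|\leq|f(x)-f(y)|$ forces $d(x,z)<d(x,y)/t$ by \eqref{eq:limit}. Thus $f^{-1}$ is weakly quasisymmetric.

If $x_0\notin\partial X$, then $f$ maps the interior of $Q$ in $X$ onto an open subset of $\C$, by invariance of domain. If $x_0\in\partial X$, then $f(Q)\subset\HH$ and $f(Q\cap\partial X)\subset\R$. Invariance of domain, applied first away from $\partial X$ and then to the map extended by reflection, shows that the image of the interior of $Q$ is open in $\HH$. In the two cases, restrict $f^{-1}$ to a small disc or half-disc about $0$. It is quasisymmetric there by (A). After translating the disc into $\HH$ in the first case, we have the required chart.
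\end{proof}

\section{Regularity of quasisymmetric maps and almost homeomorphisms}\label{sec:reg}

The three lemmas of this section are variants of known results. We prove them in the forms that we need. The first follows the usual proof that quasisymmetric maps are Sobolev, compare \cite{Tys98, HKST01}. It applies in particular when $v$ is the identity of $\Omega$.

\begin{lem}\label{lem:sobolev}
Let $v\in N^{1,2}(\Omega,Y)$ be continuous, and suppose that
\begin{equation}\label{eq:growth}
\int_{v^{-1}(B(y,r))}\rho_v^2\leq Cr^2\qquad\text{for all }y\in Y,\ r>0.
\end{equation}
Let $f$ be a quasisymmetric embedding of $Y$ into a compact Ahlfors $2$-regular space $Z$. Then $f\circ v\in N^{1,2}(\Omega,Z)$, and $\rho_{f\circ v}=0$ almost everywhere on $\{\rho_v=0\}$.
\end{lem}

\begin{proof}
For $\eps>0$ consider the lower semicontinuous function $\omega_\eps(y)=\eps^{-1}\diam f(B(y,\eps))$, and put $\sigma_\eps=(\omega_\eps\circ v)\rho_v$. Let $\{y_i\}$ be a maximal $\eps$-separated set in $Y$ and let $a_i=\diam f(B(y_i,2\eps))$. Quasisymmetry gives $a_i\leq2\eta(2)\,d(f(y_i),f(y_j))$ for $j\neq i$. So the balls $B(f(y_i),a_i/(4\eta(2)))$ are disjoint, and $\sum a_i^2\leq C\hm^2(Z)$. Since $\omega_\eps\leq a_i/\eps$ on $B(y_i,\eps)$, it follows from \eqref{eq:growth} that the functions $\sigma_\eps$ are bounded in $L^2(\Omega)$.

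A rectifiable curve in $Y$ of length at least $\eps/2$ can be cut into pieces with lengths in $[\eps/2,\eps)$. Such a piece $\beta$ lies in the $\eps$-ball about each of its points, so $\diam f(\beta)\leq2\int_\beta\omega_\eps\,ds$. Consequently, for almost every curve $\gamma$ in $\Omega$, the distance between the endpoints of $f\circ v\circ\gamma$ is at most $2\int_\gamma\sigma_\eps\,ds$ for all sufficiently small $\eps$.

Choose $\eps_n\to0$ such that $\sigma_{\eps_n}$ converges weakly in $L^2$ to some $\sigma$. By Mazur's lemma, convex combinations of the tails of this sequence converge to $\sigma$ in norm. By Fuglede's lemma, after passing to a subsequence their integrals along almost every curve converge as well. Hence $2\sigma$ is a weak upper gradient of $f\circ v$. Like each $\sigma_\eps$, it vanishes almost everywhere on $\{\rho_v=0\}$.
\end{proof}

The last step of the next proof is a reverse H\"older argument as in \cite{Geh73}.

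\begin{lem}\label{lem:qs}
Let $u\colon U\to X$ be a quasisymmetric chart. For almost every $z\in U$, the metric derivative $\md u_z$ exists and is a norm whose values on unit vectors differ by a factor of at most $\eta(1)$. Moreover, for all Borel sets $E\subset U$,
\begin{equation}\label{eq:measure}
\int_E(\Lip u)^2\leq C\,\hm^2(u(E)).
\end{equation}
\end{lem}

\begin{proof}
Let $z\in U\setminus\R$ and $D_r=\diam u(B(z,r))$. For small $r$, the ball $B(u(z),D_r/(2\eta(1)))$ lies in the open set $u(U)$, and hence in $u(B(z,r))$ by quasisymmetry. So $D_r^2\leq C\hm^2(u(B(z,r)))$. Lebesgue differentiation of the finite measure $E\mapsto\hm^2(u(E))$ now gives \eqref{eq:measure}. By (D), the metric derivative exists almost everywhere. Quasisymmetry gives $\md u_z(\xi)\leq\eta(1)\md u_z(\xi')$ for unit vectors $\xi,\xi'$.

It remains to show that $\Lip u>0$ almost everywhere. Let $\Omega\subset U$ be a closed square of side $r$ parallel to the axes. By Lemma~\ref{lem:sobolev} and \eqref{eq:rholip}, $\Lip u$ is a weak upper gradient of $u$ on $\Omega$. The endpoints $a,b$ of any horizontal segment crossing $\Omega$ satisfy $\diam u(\Omega)\leq2\eta(2)\,d(u(a),u(b))$. Integrating over these segments and using the Cauchy--Schwarz inequality and \eqref{eq:measure}, we find
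$$r\diam u(\Omega)\leq C\int_\Omega\Lip u\leq C\,|\Omega\cap\{\Lip u>0\}|^{1/2}\diam u(\Omega).$$
Thus $\{\Lip u>0\}$ fills a definite proportion of every such square. The set $\{\Lip u=0\}$ has no density point and is therefore null.
\end{proof}

The third lemma uses the argument of Mal\'y and Martio \cite{MM95} for Lusin's condition; see also \cite{HKST01}.

\begin{lem}\label{lem:lusin}
If $v\in\Lambda(M,X)$, then $\Lip v<\infty$ almost everywhere, and $v$ maps null sets to $\hm^2$-null sets.
\end{lem}

\begin{proof}
We work in a smooth biLipschitz coordinate patch of $M$, viewed as an open subset of $\HH$, on which $v$ has a weak upper gradient $\rho\in L^2$. For a point $z$ and small $r$, write $B_r=B_r(z)=B(z,r)\cap\HH$ and $S_r=\partial B(z,r)\cap\HH$.

Let $\psi\colon M\to X$ be a homeomorphism, $x\in\psi(S_r)$ and $s>\diam\psi(S_r)$. By LLC, any two points outside $B(x,\lambda s)$ are joined by a path missing $\psi(S_r)$. So one of $\psi(B_r)$ and $\psi(M\setminus B_r)$ lies in $B(x,\lambda s)$. This shows that
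$$\min\{\diam\psi(B_r),\diam\psi(M\setminus B_r)\}\leq2\lambda\diam\psi(S_r).$$
The inequality passes to the uniform limit $v$. As $v$ is continuous and surjective, the minimum is $\diam v(B_r)$ when $r$ is small. For small $r$ and almost every $r'\in(r,2r)$ we thus have $\diam v(B_r)\leq2\lambda\int_{S_{r'}}\rho\,ds$. Averaging over $r'$ and applying the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:osc}
(\diam v(B_r))^2\leq C\mu(B_{2r}),\qquad\text{where }\mu(E):=\int_E(1+\rho^2).
\end{equation}
In particular, $\Lip v$ is finite at Lebesgue points of $\rho^2$.

Let $N$ be a null set in the patch and $O\supset N$ an open set. At every point there are arbitrarily small $r$ with $\mu(B_{10r})\leq1000\,\mu(B_r)$. Otherwise $\mu(B_r)$ would decay at least like $r^3$, whereas $\mu(B_r)\geq r^2$. By the $5r$-covering lemma, we find disjoint small balls $B_{r_i}(z_i)\subset O$ of this kind such that the balls $B_{5r_i}(z_i)$ cover $N$. Then \eqref{eq:osc} gives
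$$\sum_i\big(\diam v(B_{5r_i}(z_i))\big)^2\leq C\mu(O).$$
Since $\mu(O)$ can be made arbitrarily small, $\hm^2(v(N))=0$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:proof}

We first construct the pair that will turn out to be minimizing.

\begin{prop}\label{prop:iso}
There are a metric $g$ on $M$, of curvature $-1$, $0$ or $1$ and with geodesic boundary, and a quasisymmetric homeomorphism $u\in\Lambda(M,X)$ such that $\md u_z$ is an isotropic norm on $(T_zM,g)$ for almost every $z$. Moreover, \eqref{eq:measure} holds for all Borel sets $E\subset M$.
\end{prop}

\begin{proof}
Orient $X$ and, using Proposition~\ref{prop:charts}, cover it by finitely many quasisymmetric charts $u_i$ with connected domains. After precomposing with $z\mapsto-\bar z$ where necessary, they all preserve orientation. By Lemma~\ref{lem:qs}, the John ellipses of $\md u_i$ form a measurable field of bounded eccentricity. Extend it by round discs to $\HH$, take the homeomorphism $\phi_i$ of $\HH$ provided by (C), and replace $u_i$ by $u_i\circ\phi_i^{-1}$. A linear isometry between normed planes maps John ellipse to John ellipse. So by the chain rule, the new charts have isotropic metric derivatives almost everywhere.

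For the same reason, the differentials of the quasisymmetric maps $u_j^{-1}\circ u_i$ send round discs to round discs almost everywhere. By (C) these maps are holomorphic off $\R$, and they extend across $\R$ by Schwarz reflection. Thus the charts make $X$ into a compact Riemann surface, possibly with boundary. Homeomorphic smooth surfaces are diffeomorphic, so there is a diffeomorphism $u\colon M\to X$ for this structure. Let $g$ be the pull-back of the conformal metric given by (B).

In suitable conformal coordinates on $(M,g)$, the map $u$ is one of the $u_i$. This gives isotropy, and also \eqref{eq:measure}, whose left side is conformally invariant. It further shows that $u$ is quasisymmetric on each set of a finite open cover of $M$. Suppose $d_g(a,b)\leq d_g(a,c)$. By the Lebesgue number lemma, either $a,b,c$ lie in one of these sets, or $d_g(a,c)$ is bounded below, and then so is $d(u(a),u(c))$. Hence $u$ is weakly quasisymmetric, and quasisymmetric by (A). Finally, $u\in N^{1,2}(M,X)$ by Lemma~\ref{lem:sobolev}.
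\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(u,g)$ be as in Proposition~\ref{prop:iso}, and let $G\subset M\setminus\partial M$ be a Borel set of full measure on which $\md u$ is an isotropic norm. For $y\in G$, the John ellipse of $\md u_y$ is the disc of radius $1/\Lip u(y)$. Take any $v\in\Lambda(M,X)$ and any Riemannian metric $h$, and put
$$\varphi:=u^{-1}\circ v\colon(M,h)\to(M,g).$$
This map is a uniform limit of homeomorphisms $\varphi_n$ of $M$. In particular, it is surjective and maps $\partial M$ into $\partial M$. By \eqref{eq:measure} and the positivity of $\Lip u$ on $G$, the map $u^{-1}$ sends $\hm^2$-null sets to null sets. So by Lemma~\ref{lem:lusin}, $\varphi$ sends null sets to null sets.

\smallskip
\emph{Minimality.} If $\varphi(z)\in G$ and $\Lip v(z)<\infty$, then $\Lip\varphi(z)<\infty$, because $\varphi$ is continuous and $\md u_{\varphi(z)}$ is a norm. By Lemma~\ref{lem:lusin} and (D), $\varphi$ is differentiable at every point of a Borel set $A\subset\varphi^{-1}(G)\setminus\partial M$ of full measure in $\varphi^{-1}(G)$. Since $\varphi$ is surjective and sends null sets to null sets, $\varphi(A)$ has full measure in $M$.

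For $z\in A$ we have $\md v_z=\md u_{\varphi(z)}\circ d\varphi_z$. We claim that
\begin{equation}\label{eq:john}
(\Lip v(z))^2\geq\big(\Lip u(\varphi(z))\big)^2\,|\det d\varphi_z|,
\end{equation}
with equality only if $d\varphi_z$ is zero or a similarity. This is clear if $\det d\varphi_z=0$. Otherwise $d\varphi_z$ maps the disc of radius $1/\Lip v(z)$ onto an ellipse inside the unit ball of $\md u_{\varphi(z)}$. Comparing its area with that of the John ellipse gives \eqref{eq:john}. In the case of equality the two ellipses coincide, so $d\varphi_z$ maps a round disc to a round disc. This proves the claim.

By \eqref{eq:rholip}, \eqref{eq:john} and the area formula in (D), every Borel set $E\subset M$ satisfies
\begin{equation}\label{eq:compare}
\int_{\varphi^{-1}(E)}\rho_v^2\,d\hm^2_h\geq\int_{A\cap\varphi^{-1}(E)}\big((\Lip u)\circ\varphi\big)^2\,|\det d\varphi|\,d\hm^2_h\geq\int_E\rho_u^2\,d\hm^2_g.
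\end{equation}
For $E=M$ this reads $E_+^2(v,h)\geq E_+^2(u,g)$. So $(u,g)$ is a minimizing pair.

\smallskip
\emph{Uniqueness.} Suppose that $(v,h)$ is also minimizing. Then \eqref{eq:compare} is an equality for $E=M$. Hence $\rho_v=0$ almost everywhere outside $A$, and $d\varphi$ is zero or a similarity almost everywhere on $A$. By passing to complements, we see that \eqref{eq:compare} is an equality for every $E$. Taking $E=u^{-1}(B(x,r))$ and using \eqref{eq:measure}, we obtain
$$\int_{v^{-1}(B(x,r))}\rho_v^2\,d\hm_h^2\leq C\,\hm^2(B(x,r))\leq Cr^2.$$
Lemma~\ref{lem:sobolev} with $f=u^{-1}$ now shows that $\varphi\in N^{1,2}(M,M)$, and that its weak differential vanishes almost everywhere outside $A$. Almost everywhere on $A$, the weak differential is $d\varphi$.

After passing to a subsequence and possibly reversing the orientation of the domain, we may assume that all $\varphi_n$ preserve orientation. Then $\det d\varphi_z\geq0$ for $z\in A$. Otherwise the image under $\varphi$ of a small circle about $z$ would wind $-1$ times around $\varphi(z)$, and the same would hold for $\varphi_n$ with $n$ large.

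In conformal coordinates, $\varphi$ is therefore a weak solution of the Cauchy--Riemann equations. By Weyl's lemma it is holomorphic on $M\setminus\partial M$. If $\partial M\neq\emptyset$, extend $\varphi$ and the $\varphi_n$ by reflection to the doubles of $(M,h)$ and $(M,g)$. The extension of $\varphi$ is holomorphic by the Schwarz reflection principle. In either case we have a holomorphic map between closed Riemann surfaces which, as a uniform limit of orientation preserving homeomorphisms, has degree one. Such a map is biholomorphic.

Thus $\varphi\colon(M,h)\to(M,g)$ is a conformal diffeomorphism. In particular it is biLipschitz, so $v=u\circ\varphi$ is a quasisymmetric homeomorphism. Since every minimizing pair differs from $(u,g)$ by a conformal diffeomorphism, any two minimizing pairs differ by one.
\end{proof}

\end{document}
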